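\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\Fsd}{F_{\sigma\delta}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The hyperspace of intrinsically smooth convex bodies]
{The hyperspace of intrinsically smooth convex bodies: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{2020 Mathematics Subject Classification.}
Primary 57N20, Secondary 52A15, 53C45, 54B20.
\emph{Keywords:} convex body, hyperspace, absorber, Hilbert cube,
nonnegative curvature.}


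\begin{abstract}
We give a short proof of Belegradek's theorem on the topology of the
space of convex bodies in $\R^3$ with intrinsically smooth boundary.
It uses no isometric embedding, rigidity, or Cheeger-Gromov
compactness theorems.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec: intro}

By theorems of Alexandrov and Pogorelov, nonnegatively curved
$2$-spheres up to isometry correspond to convex surfaces in $\R^3$ up
to congruence. Belegradek~\cite{Bel-gh} used this correspondence to
study the Gromov-Hausdorff (GH) topology on the set of such spheres.
He presented this set as the $O(3)$-quotient of a space of convex
sets, and then determined the topology of that space together with
the part of it that represents smooth metrics. The second step is the
main theorem of~\cite{Bel-gh}, and we prove it here by a direct argument.

Let $\K_s$ be the space of nonempty compact convex subsets of $\R^3$
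whose Steiner point is the origin, with the Hausdorff metric. Its
three-dimensional members are called \emph{bodies}. A body is
\emph{intrinsically $C^k$} if its boundary, with the induced length
metric, is isometric to $S^2$ with some $C^k$ Riemannian metric.
In the notation of~\cite{Bel-gh}, set
\begin{align*}
\K_s^{2\le 3}&=\{\text{members of $\K_s$ of dimension $2$ or $3$}\},\\
\B_d&=\{\text{intrinsically $C^\infty$ bodies}\},\\
\B^\infty&=\{\text{bodies with $C^\infty$ boundary}\},\\
\B_p&=\{\text{bodies with $C^\infty$ boundary of positive Gaussian curvature}\}.
\end{align*}
Write $\omega=\{0,1,\dots\}$, $Q=[-1,1]^\omega$, and
$\Sigma=\{x\in Q:\sup_i|x_i|<1\}$. The following
is~\cite[Theorem 1.2]{Bel-gh}.

\begin{thm}[Belegradek]
\label{thm: main}
Let $E\subset Q^\omega\setminus\Sigma^\omega$ be homeomorphic to the
suspension of $\R P^2$. Then some homeomorphism
$\K_s^{2\le 3}\to Q^\omega\setminus E$ maps $\B_d$ onto $\Sigma^\omega$.
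\end{thm}

The original proof checks a criterion from the companion
paper~\cite{Bel-cb}. The criterion requires every member of $\B_d$ to
be $C^{1,1}$, and it requires information on the Borel type of
$\B_d\setminus\B_p$. These are obtained from the isometric embedding
theorem of Guan-Li~\cite{GL} and Hong-Zuily~\cite{HZ}, the rigidity of
convex surfaces due to Pogorelov and Volkov, and Cheeger-Gromov compactness.

We need none of these results, and no lemma of~\cite{Bel-gh, Bel-cb}.
The reason is that the extrinsic regularity of a general member of
$\B_d$ is irrelevant: it is enough to decide which members of one
explicit family of bodies lie in $\B_d$. We make a support function
real analytic by averaging, and add a small function $\phi$ of the
latitude. Then the curvature formula can be solved for $\phi''$, which
shows that the new body is intrinsically smooth exactly when $\phi$ is
smooth. Analyticity lets us read off $\phi$, up to a factor, from the
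body. This one perturbation gives both the $Z$-sets and the embeddings
required by the uniqueness theorem for absorbers, a general
topological tool on which~\cite{Bel-gh} also relies. It proves more
at no extra cost.

\begin{thm}
\label{thm: general}
Theorem~\textup{\ref{thm: main}} holds with $\B_d$ replaced by any
$\Fsd$ subset $\D$ of $\K_s^{2\le 3}$ such that $\B_p\subset\D\subset\B_d$.
\end{thm}

Several ingredients have precedents. The series in Lemma~\ref{lem: code}
is an explicit version of one used by Banakh and
Belegradek~\cite[Section 4]{BB}. Lemma~\ref{lem: Borel} follows the
pattern of~\cite[Theorem 1.3]{Bel-gh}, with the Arzel\`a-Ascoli theorem
in place of Cheeger-Gromov compactness. Lemma~\ref{lem: cube}
is~\cite[Lemma 5.2]{Bel-cb}, reproved from Keller's theorem in the
spirit of~\cite{NQS}. Averaging over rotations is a classical way to
smooth convex bodies, akin to Schneider's regularization used
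in~\cite{Bel-cb}. Recording the argument of a map in a small
perturbation of its value is a standard device in the theory of
absorbers, see~\cite{DMM}.

The identification of $\B_d/O(3)$ with the GH space of smooth
nonnegatively curved $2$-spheres~\cite[Theorem 1.1]{Bel-gh} restates
classical results, and is neither used nor reproved here. With it,
the properties of that space listed in~\cite[Theorem 1.4]{Bel-gh}
follow from Theorem~\ref{thm: general} as they do in that paper.

Section~\ref{sec: surfaces} contains the geometry, and
Section~\ref{sec: proofs} proves the two theorems.
Section~\ref{sec: remarks} gives some by-products, including the case
$\D=\B^\infty$.

\section{Convex surfaces of finite smoothness}
\label{sec: surfaces}

We identify a convex compactum $D$ with its support function
$h(u)=\max_{p\in D}\langle p,u\rangle$ on the unit sphere $S^2$, and
recall some facts from~\cite[Sections 1.7, 1.8, 2.5]{Sch}. The
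Hausdorff metric becomes the sup norm $\|\cdot\|$. The Steiner point
of $D$ is a fixed multiple of $\int_{S^2}u\,h(u)\,du$, and it lies in
the relative interior of $D$. Thus $\K_s$ is a closed convex cone in
$C(S^2)$, in which the constant $1$ is the unit ball. Its bounded
closed subsets are compact, and the bodies form an open subset.

For $h\in C^m(S^2)$, $m\ge 2$, consider the field of self-adjoint operators
\[
R_h=\nabla^2h+hI
\]
on $TS^2$. If $h$ is a support function, then $R_h\ge 0$. If $R_h>0$,
then $h$ is the support function of a three-dimensional convex set,
whose boundary is parametrized by the $C^{m-1}$ embedding
$u\mapsto\nabla h(u)+h(u)u$ with differential $R_h$. So for $m\ge 5$
the boundary is isometric to $S^2$ with the $C^{m-2}$ metric
$g_h=\langle R_h\,\cdot\,,R_h\,\cdot\,\rangle$, whose Gaussian
curvature is $1/\det R_h$. The set $\B_p$ consists of the smooth
$h\in\K_s$ with $R_h>0$.

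The first lemma is classical~\cite{MS, CH}; we recall its proof.

\begin{lem}
\label{lem: isometry}
Let $g$, $g'$ be $C^r$ Riemannian metrics on $S^2$, $r\ge 3$. Any
isometry $F$ between their distance functions is a $C^{r+1}$
diffeomorphism with $F^*g'=g$.
\end{lem}
\begin{proof}
Geodesics and the angles between them are determined by distances, so
$F\circ\exp_p=\exp'_{F(p)}\circ L_p$ for a linear isometry $L_p$.
The exponential maps are $C^{r-1}$. Hence $F$ is a $C^2$
diffeomorphism with $F^*g'=g$, and the Christoffel symbols, which are
$C^{r-1}$, are related by
\[
\partial_i\partial_jF^a=\Gamma_{ij}^l\,\partial_lF^a-
({\Gamma'}^{a}_{bc}\circ F)\,\partial_iF^b\,\partial_jF^c .
\]
If $F$ is $C^n$ with $2\le n\le r$, then the right side is $C^{n-1}$,
so $F$ is $C^{n+1}$.
\end{proof}

\begin{lem}
\label{lem: Borel}
There are $\sigma$-compact sets $\F_k$, $k\ge 3$, such that $\F_k$
consists of intrinsically $C^k$ bodies and $\B_d=\bigcap_k\F_k$.
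In particular, $\B_d$ is $\Fsd$.
\end{lem}
\begin{proof}
Let $g_0$ be the round metric. For an integer $l\ge 1$ let $G_{kl}$ be
the $C^k$ closure of the set of smooth metrics $g$ on $S^2$ with
$g\ge g_0/l$ and $\|g\|_{C^{k+1}}\le l$. By the Arzel\`a-Ascoli theorem
$G_{kl}$ is compact, and hence so is its image in the GH space of
compact metric spaces. The boundary of a body, with its length
metric, depends GH continuously on the body~\cite[Lemma 10.2.7]{BBI}.
Therefore the bodies whose boundary is isometric to a member of
$G_{kl}$ form a closed subset of the $\sigma$-compact space of all
bodies. Let $\F_k$ be the union of these subsets over $l$. It is
$\sigma$-compact and contains $\B_d$.

Conversely, suppose that $\partial D$ is isometric to a $C^k$ metric
$g_k$ for every $k\ge 3$. Give $\partial D$ the atlas of normal
coordinate charts of $g_3$. By Lemma~\ref{lem: isometry} these are also
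normal charts of $g_k$. So the transition maps are $C^{k-1}$ and the
metric coefficients are $C^{k-2}$. As $k$ is arbitrary, $\partial D$ is
a $C^\infty$ Riemannian $2$-sphere, that is, $D\in\B_d$.
\end{proof}

We now define the perturbation. Let $\Phi$ be the set of $C^5$
functions $\phi\co\R\to\R$ that vanish outside $[\frac14,\frac34]$ and
satisfy $\|\phi\|_{C^5}\le 1$, with the topology of uniform convergence.
Here $\|\phi\|_{C^k}=\max_{j\le k}\sup|\phi^{(j)}|$. Put $w(u)=u_3^2$ for
$u\in S^2$, and fix $c>0$ so small that $R_{1+c\,\phi\circ w}>0$ for all
$\phi\in\Phi$. For $t>0$ let $\mu_t$ be the probability measure on
$SO(3)$ with density proportional to $e^{\tr(\rho)/t}$ with respect to
the Haar measure $d\rho$, and let $\mu_0$ be the unit mass at the
identity. For $t\in[0,1]$, $h\in\K_s$, $\phi\in\Phi$ set
\[
H_t(h,\phi)=\int_{SO(3)}h\circ\rho\;d\mu_t(\rho)+t\,(1+c\,\phi\circ w).
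\]

\begin{lem}
\label{lem: perturb}
$H$ is a continuous map $[0,1]\times\K_s\times\Phi\to\K_s$ with
$H_0(h,\phi)=h$. If $t>0$, then $v=H_t(h,\phi)$ is a body, and
\begin{enumerate}
\item[\textup{(a)}] $v-tc\,\phi\circ w$ is real analytic on $S^2$;
\item[\textup{(b)}] if $\phi$ is $C^\infty$, then $v\in\B_p$;
\item[\textup{(c)}] if $v$ is intrinsically $C^k$, then $\phi$ is $C^k$.
\end{enumerate}
\end{lem}
\begin{proof}
The integral, which we denote by $h_t$, is an average of members of
$\K_s$, so it lies in $\K_s$. So does $1+c\,\phi\circ w$, being an even
support function. The trace on $SO(3)$ is maximal only at the
identity, so $\mu_t$ is weakly continuous in $t\in[0,1]$. Since the
linear maps $h\mapsto h_t$ have norm at most $1$, it follows that $H$
is continuous.

Let $t>0$ and fix $u\in S^2$. For $\sigma\in SO(3)$, invariance of the
Haar measure gives
\[
h_t(\sigma u)=\mathrm{const}\cdot\int_{SO(3)}h(\rho u)\,
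e^{\tr(\rho\sigma^{T})/t}\,d\rho,
\]
which is real analytic in $\sigma$. The map $\sigma\mapsto\sigma u$ is
an analytic submersion onto $S^2$, so $h_t$ is analytic, and (a)
follows. Now $R_{h_t}\ge 0$ implies $R_v>0$. Thus $v$ is a body, and
(b) holds.

To prove (c), let $F\co(S^2,g_v)\to(S^2,g)$ be an isometry, where $g$
is $C^k$. It suffices to show that if $\phi$ is $C^m$ with $5\le m<k$,
then $\phi$ is $C^{m+1}$. Both metrics are $C^{m-2}$, so $F$ is
$C^{m-1}$ by Lemma~\ref{lem: isometry}. The curvature $\kappa$ of $g$ is
$C^{k-2}$, hence $C^{m-1}$. Therefore $\det R_v=1/(\kappa\circ F)$ is
$C^{m-1}$. On the other hand,
\[
R_v=T+tc\,(\phi''\circ w)\,\nabla w\otimes\nabla w,
\]
where $T=R_{h_t}+tI+tc\,(\phi'\circ w)\nabla^2w+tc\,(\phi\circ w)I$ is
$C^{m-1}$. On the set $\{0<w<1\}$, where $\nabla w\neq 0$, take a smooth
orthonormal frame whose first vector is parallel to $\nabla w$. In
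this frame the entries $R_{12}=T_{12}$ and $R_{22}=T_{22}>0$ of $R_v$ are
$C^{m-1}$, and hence so is
\[
tc\,|\nabla w|^2\,(\phi''\circ w)=R_{11}-T_{11}
=\frac{\det R_v+T_{12}^2}{T_{22}}-T_{11}.
\]
Thus $\phi''$ is $C^{m-1}$ on $(0,1)$, which contains its support.
\end{proof}

\section{Proofs of the theorems}
\label{sec: proofs}

A \emph{$Q$-manifold} is a separable metric space $M$ locally
homeomorphic to $Q$. A closed set $Z\subset M$ is a \emph{$Z$-set} if
each map $Q\to M$ is a uniform limit of maps that miss $Z$.
Equivalently, there is a homotopy $\eta_t$ of $M$ with
$\eta_0=\mathrm{id}$ and $\eta_t(M)\cap Z=\emptyset$ for
$t>0$~\cite[Theorem 1.4.4]{BRZ}. An embedding onto a $Z$-set is a
\emph{$Z$-embedding}. A set $X\subset M$ is an \emph{absorber}
(for the class $\Fsd$) if
\begin{enumerate}
\item[(A1)] $X$ is $\Fsd$ in $M$;
\item[(A2)] $X$ is covered by countably many compact $Z$-sets;
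\item[(A3)] for every $\Fsd$ set $A\subset Q$ and compact $K\subset Q$,
any map $f\co Q\to M$ that restricts to a $Z$-embedding of $K$ is a
uniform limit of $Z$-embeddings $\bar f$ with $\bar f|_K=f|_K$ and
$\bar f^{-1}(X)\setminus K=A\setminus K$.
\end{enumerate}
We use four standard facts.
\begin{enumerate}
\item[(T1)] An infinite-dimensional compact convex subset of a Banach
space is homeomorphic to $Q$ (Keller's theorem, see~\cite[Chapter III]{BP}).
\item[(T2)] A homeomorphism between $Z$-sets of $Q$ extends to a
homeomorphism of $Q$~\cite[Theorem 11.1]{Cha}.
\item[(T3)] If $X$, $Y$ are absorbers in a $Q$-manifold $M$, then some
homeomorphism of $M$ maps $X$ onto $Y$; see~\cite{BGM}
or~\cite[Section 1.7]{BRZ}.
\item[(T4)] $\Sigma^\omega$ is an absorber in $Q^\omega$~\cite{DMM}, and an
absorber meets each nonempty open set $U$ in an absorber of
$U$~\cite{BGM}. (In~\cite{DMM} the pseudoboundary of $Q$ appears in
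place of $\Sigma$. The two sets differ by a homeomorphism of $Q$,
see~\cite[Chapter V]{BP}.)
\end{enumerate}

\begin{lem}
\label{lem: cube}
If $E$ is as in Theorem~\textup{\ref{thm: main}}, then $\K_s^{2\le 3}$
is homeomorphic to $Q^\omega\setminus E$.
\end{lem}
\begin{proof}
If $D\in\K_s$ contains a point $p$, then its support function is at
least $\max\{0,\langle p,u\rangle\}$, and so has mean value at least
$|p|/4$. Hence the convex set $W$ of all $h\in\K_s$ with mean value $1$
is compact. It is infinite-dimensional, because it contains
$1+c\,\phi\circ w$ whenever $\phi\in\Phi$ and $\phi\circ w$ has mean zero.
The segments in $W$ are centered at the origin and have a fixed
length, so they form a copy $P$ of $\R P^2$. Scaling identifies
$\K_s^{2\le 3}$ with $(W\setminus P)\times(0,\infty)$, which is
homeomorphic to the difference $SW\setminus SP$ of the suspensions.

Realize $SW$ in $C(S^2)\times\R$ as the set of points
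$\big((1-|s|)h+|s|,\,s\big)$ with $h\in W$, $|s|\le 1$. This is the
convex hull of $W\times\{0\}$ and the two points $(1,\pm1)$, so it is a
Hilbert cube by (T1). The linear contraction of $SW$ to $(1,0)$
instantly leaves $SP$, because it makes $|s|<1$ and adds a ball to a
multiple of $h$. Thus $SP$ is a $Z$-set in $SW$. Likewise, $E$ is a
$Z$-set in $Q^\omega$, because $(1-t)Q^\omega\subset\Sigma^\omega$ for
$0<t\le 1$. Now apply (T2).
\end{proof}

In what follows, the distance to the empty set is taken to be $1$.

\begin{lem}
\label{lem: code}
For every $\Fsd$ set $A\subset Q$ there is a continuous map $Q\to\Phi$,
$x\mapsto\phi_x$, such that $\phi_x$ is $C^\infty$ if and only if
$x\in A$, and the sets $\{\phi_x>0\}$ are nonempty and pairwise distinct.
\end{lem}
\begin{proof}
Write $A=\bigcap_{k\ge 5}\bigcup_{l\ge 1}A_{kl}$, where the $A_{kl}$ are
closed and increase with $l$. Choose pairwise disjoint intervals
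$[s_{kl},s_{kl}+r_{kl}]\subset[\frac14,\frac34]$ with $r_{kl}>0$, for
$k\ge 5$ and $l\ge 0$. Note that $\sum r_{kl}\le\frac12$. Put
\[
\lambda_{k0}(x)=r_{k0}\,\frac{2+x_{k-5}}{3},\qquad
\lambda_{kl}(x)=r_{kl}\min\{1,\dist(x,A_{kl})\}\quad\text{for }l\ge 1.
\]
Fix $b\in C^\infty(\R)$ that is positive on $(0,1)$ and zero elsewhere,
and define
\[
\phi_x(s)=\sum_{k,l}\frac{\lambda_{kl}(x)^{k+1}}{\|b\|_{C^k}}\;
b\Big(\frac{s-s_{kl}}{\lambda_{kl}(x)}\Big),
\]
where a term is zero if $\lambda_{kl}(x)=0$. The $(k,l)$ term is
supported in the $(k,l)$ interval and has $C^k$ norm at most
$\lambda_{kl}(x)\le r_{kl}$. Hence $\phi_x\in\Phi$, and it depends
continuously on $x$. Moreover, for each $m$ the terms with $k\ge m$ add
up to a $C^m$ function.

If $x\in A$, then only finitely many nonzero terms have $k<m$, so
$\phi_x$ is $C^m$ for every $m$. If $x\notin A$, then for some $k$ we
have $\lambda_{kl}(x)>0$ for all $l$. The maximum of $|\phi_x^{(k+2)}|$
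over the $(k,l)$ interval is then $C_k/\lambda_{kl}(x)$ with $C_k>0$.
It tends to infinity with $l$, so $\phi_x$ is not $C^{k+2}$.

Finally, $\{\phi_x>0\}$ is the union of the intervals
$(s_{kl},s_{kl}+\lambda_{kl}(x))$. Those with $l=0$ are nonempty, and
their lengths determine $x$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: general}]
By Lemma~\ref{lem: Borel} the first theorem is a case of the second.
By Lemma~\ref{lem: cube}, (T3) and (T4), it is enough to show that $\D$
is an absorber in the $Q$-manifold $M=\K_s^{2\le 3}$. Condition (A1)
is assumed.

For (A2), take $\phi\in\Phi$ that is not $C^6$. By
Lemma~\ref{lem: perturb}(c) the homotopy $H_t(\cdot,\phi)$ moves $M$ off
$\F_6$ for all $t>0$. So every compact subset of $\F_6$ is a $Z$-set.
Since $\F_6$ is $\sigma$-compact and contains $\D$, we get (A2).

For (A3), fix $A$, $K$, $f$ and $\e\in(0,1)$, and take $\phi_x$ from
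Lemma~\ref{lem: code}. Let $\eta_t$ move $M$ off the $Z$-set $f(K)$.
Replacing $f(x)$ with $\eta_{\tau\dist(x,K)}(f(x))$ for a small $\tau>0$,
we may assume that $f(x)\notin f(K)$ for $x\notin K$. The function
\[
\theta(t)=t+\max\big\{\|H_s(f(x),\phi_x)-f(x)\|\,:\,x\in Q,\ 0\le s\le t\big\}
\]
is continuous and strictly increasing on $[0,1]$, with $\theta(0)=0$
and $\theta(1)\ge 1$. Define continuous maps $\delta$ and $\bar f$ on $Q$ by
\[
\theta(\delta(x))=\min\{\e,\ \dist(f(x),f(K))\},\qquad
\bar f(x)=H_{\delta(x)}(f(x),\phi_x).
\]
Then $\delta$ vanishes exactly on $K$, so $\bar f|_K=f|_K$. For
$x\notin K$ we have $\|\bar f(x)-f(x)\|<\theta(\delta(x))$. Hence
$\bar f$ is $\e$-close to $f$, and $\bar f(Q\setminus K)$ is disjoint
from $f(K)$. By Lemma~\ref{lem: perturb}(b),(c), for $x\notin K$ the
body $\bar f(x)$ is in $\B_p$ if $x\in A$, and is not in $\B_d$ if
$x\notin A$. Thus $\bar f^{-1}(\D)\setminus K=A\setminus K$.

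Suppose $\bar f(x)=\bar f(y)$ with $x,y\notin K$. By
Lemma~\ref{lem: perturb}(a) the function
$(\delta(x)\phi_x-\delta(y)\phi_y)\circ w$ is analytic on $S^2$. It
vanishes near the poles, hence everywhere. Therefore
$\{\phi_x>0\}=\{\phi_y>0\}$, and $x=y$. So $\bar f$ is injective, and
thus an embedding.

For the same reason $\bar f(x)$ is not analytic when $x\notin K$: the
function $\phi_x\circ w$ vanishes near the poles but not everywhere.
Given a map $Q\to M$, first move it slightly off $f(K)$, and then
compose it with $H_t(\cdot,0)$ for a small $t>0$. The new map still
misses the compact set $f(K)$, and its values are analytic, so it
misses $\bar f(Q)$. Hence $\bar f(Q)$ is a $Z$-set, and (A3) holds.
\end{proof}

\section{Remarks on other hyperspaces}
\label{sec: remarks}

Since $\Sigma^\omega$ is $\Fsd$ in $Q^\omega$, the hypothesis that $\D$
be $\Fsd$ in Theorem~\ref{thm: general} is also necessary. The case
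$\D=\B^\infty$ below answers, for $\R^3$, Question (a)
in~\cite[Section 1]{Bel-cb}. The case $\D=\B_p$ is due to
Belegradek~\cite{Bel-cb}.

\begin{prop}
Theorem~\textup{\ref{thm: general}} applies to $\B^\infty$ and $\B_p$.
In particular, both are homeomorphic to $\Sigma^\omega$.
\end{prop}
\begin{proof}
By the Arzel\`a-Ascoli theorem the uniform closure of a ball of
$C^{k+1}(S^2)$ lies in $C^k(S^2)$. Taking unions over integer radii and
intersecting over $k$, we see that $C^\infty(S^2)$ is $\Fsd$ in
$C(S^2)$. A body contains the origin in its interior, its radial
function depends continuously on it, and that function is smooth
exactly when the body is in $\B^\infty$. So $\B^\infty$ is $\Fsd$.
So is $\B_p=C^\infty(S^2)\cap\bigcup_{l\ge 1}(\K_s+1/l)$.
\end{proof}

One also recovers~\cite[Theorem 1.3]{Bel-gh}, which concerns the set
$Y$ of isometry classes of smooth metrics on $S^2$ whose minimal
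curvature is zero. The metrics in $G_{kl}$ with minimal curvature zero
form a compact set. Let $Y_k$ be the union over $l$ of the images of
these sets in the GH space. Then $Y_k$ is $\sigma$-compact, and
$Y=\bigcap_{k\ge 3}Y_k$ by the proof of Lemma~\ref{lem: Borel}. By
Lemma~\ref{lem: isometry} the smooth members of $Y_3$ are exactly those
of $Y$. Thus $Y$ is a countable intersection of $\sigma$-compact sets,
and is $F_\sigma$ in the GH space of smooth nonnegatively curved
$2$-spheres.

\end{document}
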